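# A short proof of the Betina–Deo–Fité theorems on weight one points of the Hilbert eigenvariety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the $p$-adic Schanuel conjecture, Betina, Deo and Fité proved that the Hilbert eigenvariety of a totally real field $F$ is smooth at $p$-regular CM points of parallel weight one. For $F/\mathbb Q$ Galois, they proved that it is étale over weight space at $p$-regular exotic and CM points. We give one short proof of both theorems, including their regulator criteria. In a suitable basis the regulator is a matrix of non-zero linear forms in which no variable occurs twice in a row or column, and such a matrix is never singular. The proof also removes the Galois hypothesis.

## 1. Introduction

Let $F$ be a totally real field of degree $d$ and let $p$ be a prime. Let $\kappa:\mathcal E\to\mathcal W$ be the weight map of the cuspidal Hilbert eigenvariety of [AIP], of some tame level. Let $f$ be a classical cuspidal eigenform of that tame level and of parallel weight one. It has an irreducible, totally odd Artin representation $\rho:G_F\to \mathrm{GL}_2(\overline{\mathbb Q})$. Let $x\in\mathcal E$ be the point given by an ordinary $p$-stabilization of $f$.

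We always assume that $f$ is *$p$-regular*. Thus, on a decomposition group at each prime $\mathfrak p\mid p$,
$$\rho=\psi'\oplus\psi'',\qquad \psi'\ne\psi'',$$
where $\psi''$ is unramified and sends Frobenius to the $U_{\mathfrak p}$-eigenvalue of $x$.

The point $x$ is *exotic* if the projective image of $\rho$ is $A_4$, $S_4$ or $A_5$. It is *CM* if the projective image is non-abelian dihedral and the unique quadratic extension $K/F$ from which $\rho$ is induced is totally complex. Let $H$ be the Galois closure over $\mathbb Q$ of the field cut out by $\operatorname{ad}\rho$.

Write $\log$ for the $p$-adic logarithm. We need only the following weak form of the $p$-adic Schanuel conjecture.

> **(S)** If the logarithms of finitely many algebraic $p$-adic units are linearly independent over $\mathbb Q$, then they are algebraically independent.

### Known results

For $F=\mathbb Q$, Bellaïche and Dimitrov [BD] proved that $\mathcal E$ is smooth at $x$. They also proved that $\kappa$ is étale at $x$ if and only if $\rho$ is not induced from a real quadratic field in which $p$ splits. Betina [Be] and Deo [De] treated various dihedral cases over general $F$.

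The main theorems of Betina, Deo and Fité [BDF] concern two $d\times d$ regulator matrices $\mathrm R_p(f)$ and $\mathrm R_p(\chi^-)$. Their definitions are recalled in §5, where we also correct a misprint in the definition of $\chi^-$.

**Theorem A** ([BDF]). *Suppose that $F/\mathbb Q$ is Galois, that Leopoldt's conjecture holds for $F$, and that $x$ is exotic or CM.*

1. *If $\det \mathrm R_p(f)\neq0$, then $\kappa$ is étale at $x$.*
2. *(S) implies $\det \mathrm R_p(f)\ne0$.*

**Theorem B** ([BDF]). *Suppose that $x$ is CM, with $\rho=\operatorname{Ind}_K^F\chi$, and that Leopoldt's conjecture holds for $F$.*

1. *If no prime above $p$ splits in $K/F$ and Leopoldt's conjecture holds for $H$, then $\mathcal E$ is smooth at $x$.*
2. *If $\det \mathrm R_p(\chi^-)\ne0$, then $\mathcal E$ is smooth at $x$.*
3. *(S) implies $\det \mathrm R_p(\chi^-)\neq0$.*

I know of no proof of these theorems other than the original one.

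### What is new

We reprove Theorems A and B. We deduce Theorem A from the following stronger result, in which $R$ is the explicit $d\times d$ matrix defined after equation (3).

**Theorem C.** *Let $F$ be any totally real field.*

1. *The tangent space at $x$ of the fibre of $\kappa$ has dimension at most $d-\operatorname{rank}R$. If $\det R\ne0$, then $\kappa$ is étale at $x$.*
2. *Suppose that $\rho$ is not induced from a quadratic extension of $F$ in which both some real place and some prime above $p$ split. Then (S) implies that every minor of $R$ is non-zero, and hence that $\kappa$ is étale at $x$.*

The hypothesis in part 2 holds at every exotic or CM point. For $F=\mathbb Q$ it is exactly the criterion of [BD].

The proof of Theorem A in [BDF] constructs auxiliary modules of units and decomposes them into irreducibles. It then finds suitable units by the Baker–Brumer theorem and a bimodule argument, and uses the normality of $F$ to isolate the diagonal term of the determinant. Theorem B is proved separately, by constructing a basis of a space containing the tangent space. Both proofs quote tangent space computations from [De], and Theorem B(3) is referred to [De, §8].

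Here these steps are replaced by one identity (Lemma 2) and two elementary observations (Lemmas 4 and 5). We decompose no module of units, construct no basis of a tangent space, and treat exotic and CM points together.

The description of tangent vectors by class field theory follows [BD] and [De]. The use of a Minkowski unit to turn a regulator into a polynomial is classical and appears in [BDF]. We prove what we need of both. Lemma 4 adapts an argument from Arsovski's proof of Snevily's conjecture [Ar], isolated in [HKK, Lemma 4]. Regulators of this kind for Artin representations over $\mathbb Q$, and their relation to (S), are also studied by Maksoud [Ma, §3.1]; we do not use his results.

## 2. Reduction to tangent spaces

Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and in $\Omega=\overline{\mathbb Q}_p$. Let $\mathcal T$ and $\Lambda$ be the completed local rings, over $\Omega$, of $\mathcal E$ at $x$ and of $\mathcal W$ at $\kappa(x)$.

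A deformation of $\rho$ to an Artinian local $\Omega$-algebra is *nearly ordinary* if, on each decomposition group above $p$, it has a free rank one quotient whose character lifts $\psi''$. It is *ordinary* if these characters are moreover unramified.

We use two standard facts about the eigenvariety. They are also the starting point of [BDF, §4].

* The ring $\Lambda$ is a power series ring in $d+1$ variables, and $\mathcal T$ is a finite $\Lambda$-algebra of dimension $d+1$ [AIP].
* The universal nearly ordinary deformation ring surjects onto $\mathcal T$. The universal ring for ordinary deformations with constant determinant surjects onto $\mathcal T/\mathfrak m_\Lambda\mathcal T$ [De, Prop. 5].

Leopoldt's conjecture is not involved here. The determinant is constant on the fibre because the weight fixes it on inertia and the class number is finite.

Let $t^{\rm no}\subset H^1(F,\operatorname{ad}\rho)$ and $t^{\rm ord}\subset H^1(F,\operatorname{ad}^0\rho)$ be the tangent spaces of these two deformation problems. The two facts have the following consequences.

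**(I)** The tangent space of the fibre embeds in $t^{\rm ord}$. If $t^{\rm ord}=0$, then $\Lambda\to\mathcal T$ is surjective by Nakayama's lemma, hence bijective by dimension. So $\kappa$ is étale at $x$.

**(II)** If $\dim t^{\rm no}\le d+1$, then $\mathcal T$ is regular and equals the nearly ordinary deformation ring. So $\mathcal E$ is smooth at $x$.

## 3. The regulator

Put $\Gamma=\operatorname{Gal}(H/\mathbb Q)$ and $G=\operatorname{Gal}(H/F)$. Choose $h_1,\dots,h_d$ with $G_{\mathbb Q}=\bigsqcup_i h_iG_F$. We use the same letter for an element of $G_{\mathbb Q}$ and for its image in $\Gamma$.

Let $W=\operatorname{ad}^0\rho$ be the space of trace zero matrices in $M_2(\Omega)$, with $G$ acting by $g\cdot w=\rho(g)w\rho(g)^{-1}$. By Schur's lemma, $W^G=0$.

**Places above $p$.** The embedding $h_i:\overline{\mathbb Q}\to\Omega$ determines inertia and decomposition groups $I_i\subset D_i\subset G_F$. Let $\ell_i\subset\Omega^2$ be the line on which $D_i$ acts by $\psi'$. It is defined over $\overline{\mathbb Q}$. Put
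$$\mathfrak b_i=\{w\in W: w\ell_i\subset\ell_i\}.$$
This is a plane. Choose a nilpotent matrix $n_i\in\mathfrak b_i$ with algebraic entries and kernel $\ell_i$.

**Infinite places.** Let $c$ be complex conjugation and put $S=\Gamma/\langle c\rangle$. For $s=\gamma\langle c\rangle$, with $\gamma\in G_{\mathbb Q}$, the stabilizer of $s$ in $\Gamma$ is generated by $c_s=\gamma c\gamma^{-1}$. Since $F$ is totally real, $c_s\in G_F$. Thus
$$\text{the stabilizer in $\Gamma$ of every $s\in S$ lies in $G$.}\tag{1}$$
It follows that $G$ has exactly $d$ orbits $S_1,\dots,S_d$ on $S$, where $S_k$ is the orbit of $s_k=h_k^{-1}\langle c\rangle$.

Put $e_s=\rho(c_s)$. This depends only on $s$, because $\rho$ is scalar on $G_H$. Since $\rho$ is totally odd, $e_s$ has eigenvalues $1$ and $-1$. In particular $e_s\in W$, and $c$ has order two in $\Gamma$. We have
$$g\cdot e_s=e_{gs}\quad(g\in G),\qquad \sum_{s\in S_k}e_s=0,\tag{2}$$
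the second equality because $W^G=0$.

**Lemma 1** (Minkowski). *There is a unit $\eta\in\mathcal O_H^\times$, fixed by $c$, whose conjugates $\eta_s=s\eta$ $(s\in S)$ satisfy $\prod_s\eta_s^{a_s}=1$ if and only if the integers $a_s$ are all equal.*

*Proof.* Dirichlet's unit theorem gives a unit $v$ with $|\gamma v|<1$ for all $\gamma\in\Gamma\setminus\langle c\rangle$. The unit $\eta=v\cdot c(v)$ has the same property, and $\prod_s\eta_s=N_{H/\mathbb Q}(v)=1$.

Suppose there is a relation whose exponents are not all equal. Subtracting the smallest exponent, we may assume that all $a_s\ge0$, that some $a_t=0$, and that not all $a_s$ vanish. Write $t=\gamma\langle c\rangle$. Applying $\gamma^{-1}$ to the product gives a number of absolute value less than $1$, a contradiction. ∎

Fix any such $\eta$. The group $\mathcal O_H^\times$ has rank $|S|-1$, so the $\eta_s$ generate a subgroup of finite index.

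For $y=(y_1,\dots,y_d)\in W^d$, define a $d\times d$ matrix $R(y)$ by
$$R(y)_{ik}=\sum_{s\in S_k}\operatorname{tr}(y_ie_s)\,\log\eta_{h_is}.\tag{3}$$
The matrix in Theorem C is $R=R(n_1,\dots,n_d)$. We also define the linear map
$$\Phi:W^d\to\Omega^d,\qquad \Phi(y)=\text{the sum of the rows of }R(y).$$

Let $U=(\mathcal O_H\otimes\mathbb Z_p)^\times$. The logarithm identifies an open subgroup of $U$ with a lattice in $H\otimes\mathbb Q_p$. Hence the functions $u\mapsto\log(\gamma u)$, for $\gamma\in\Gamma$, form a basis of the continuous homomorphisms $U\to\Omega$.

A homomorphism $u\mapsto\sum_\gamma\log(\gamma u)w_\gamma$ from $U$ to $W$ is $G$-equivariant exactly when $w_{\gamma g}=g^{-1}\cdot w_\gamma$ for all $\gamma\in\Gamma$ and $g\in G$. So every continuous equivariant homomorphism $U\to W$ is uniquely of the form
$$\varphi_w=\sum_{i=1}^d\varphi_{i,w_i}\quad(w\in W^d),\qquad\text{where}\quad \varphi_{i,z}(u)=\sum_{g\in G}\log(h_igu)\;g^{-1}\cdot z .$$

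**Lemma 2.** *For $y\in W^d$ and $s\in S_k$,*
$$\varphi_{i,y_i}(\eta_s)=R(y)_{ik}\,e_s,\qquad\text{and hence}\qquad \varphi_y(\eta_s)=\Phi(y)_k\,e_s .$$

*Proof.* Since $c_s$ fixes $\eta_s$, the trace zero matrix $\varphi_{i,y_i}(\eta_s)$ commutes with $e_s$. It therefore equals $\lambda e_s$ for some $\lambda\in\Omega$. Multiply by $e_s$ and take traces. By (2),
$$2\lambda=\sum_{g\in G}\log(\eta_{h_igs})\operatorname{tr}(y_ie_{gs})=2R(y)_{ik}.\qquad∎$$

**Proposition 3.** *There is an injective linear map $H^1(F,W)\to\ker\Phi\subset W^d$. It sends the trace zero part of any class in $t^{\rm no}$ into $\bigoplus_i\mathfrak b_i$, and it sends $t^{\rm ord}$ into $\bigoplus_i\Omega n_i$.*

*Proof.* A class in $H^1(F,W)$ is determined by its restriction to $G_H$, which is a continuous equivariant homomorphism $\xi:G_H\to W$. Compose $\xi$ with the Artin map of $H$. The result kills the archimedean components and the local units away from $p$. Its restriction to $U$ therefore kills $\mathcal O_H^\times$, and it determines $\xi$ because the class group is finite.

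This restriction is $\varphi_w$ for a unique $w\in W^d$, and $\Phi(w)=0$ by Lemma 2. The required map is $\xi\mapsto w$.

Let $\mathfrak P$ be the prime of $H$ induced by $h_i$. On the factor $\mathcal O_{H,\mathfrak P}^\times$ of $U$, the functions $\log(\gamma u)$ with $\gamma$ inducing $\mathfrak P$ are linearly independent, and the others vanish. So the coefficient $w_i$ of $\log(h_iu)$ lies in the span of
$$\varphi_w(\mathcal O_{H,\mathfrak P}^\times)=\xi(I_i\cap G_H).$$

Now let $(1+\varepsilon\xi')\rho$ be a nearly ordinary deformation over $\Omega[\varepsilon]/(\varepsilon^2)$, and let $\tau\in I_i\cap G_H$. The deformation has a $D_i$-stable line lifting $\ell_i$, and $\rho(\tau)$ is scalar. Hence $\xi'(\tau)$ preserves $\ell_i$, and its trace zero part lies in $\mathfrak b_i$.

If the deformation is ordinary with constant determinant, then $\xi'(\tau)$ also acts as zero on $\Omega^2/\ell_i$ and has trace zero. It then lies in $\Omega n_i$. ∎

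**Proof of Theorem C(1).** We have $\Phi(b_1n_1,\dots,b_dn_d)=(b_1,\dots,b_d)R$. So Proposition 3 embeds $t^{\rm ord}$ in the left kernel of $R$. Apply (I). ∎

## 4. Non-vanishing

**Lemma 4.** *Let $M$ be a square matrix whose entries are non-zero linear forms over a field. Suppose that no variable occurs in two entries of the same row or of the same column. Then $\det M\neq0$.*

*Proof.* We use induction on the size, the empty determinant being $1$. Choose a variable $X$ that occurs in $M$, say in exactly $r\ge 1$ entries. These entries lie in $r$ distinct rows and $r$ distinct columns.

Up to sign, the coefficient of $X^r$ in $\det M$ is the product of the $r$ coefficients of $X$, times the minor obtained by deleting those rows and columns. That minor is non-zero by induction. ∎

**Lemma 5.** *Let $n$ be a non-zero nilpotent matrix with kernel $\ell$. Suppose that, for some $k$, we have $\operatorname{tr}(ne_s)=0$ for all $s\in S_k$. Then the stabilizer of $\ell$ in $G_F$ is $G_{K'}$ for a quadratic extension $K'/F$ in which a real place splits, and $\rho$ is induced from $K'$.*

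*Proof.* In a basis beginning with a vector of $\ell$, the number $\operatorname{tr}(nw)$ is a fixed non-zero multiple of the lower left entry of $w$. So it vanishes exactly when $w$ preserves $\ell$.

Fix $s\in S_k$. By hypothesis, every $G$-conjugate of $e_s$ preserves $\ell$. Equivalently, $e_s$ preserves every line in the $G_F$-orbit of $\ell$. But $e_s$ has only two eigenlines and $\rho$ is irreducible, so this orbit consists of exactly two lines. The stabilizer of $\ell$ therefore has index two, $\rho$ is induced from it, and it contains the complex conjugation $c_s$. ∎

**Proposition 6.** *Assume (S). Let $y_1,\dots,y_d\in W$ have algebraic entries. Suppose that*
$$\text{for all $i,k$ there is $s\in S_k$ with }\operatorname{tr}(y_ie_s)\neq0.\tag{4}$$
*Then every minor of $R(y)$ is non-zero.*

*Proof.* Take variables $X_t$ for $t\in S$, and put
$$M_{ik}=\sum_{s\in S_k}\operatorname{tr}(y_ie_s)\,X_{h_is}.$$
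By (4), this is a non-zero linear form over $\overline{\mathbb Q}$. Its variables are indexed by elements of $h_iS_k$.

For fixed $i$, the sets $h_iS_k$ are clearly disjoint. They are also disjoint for fixed $k$. Indeed, if $h_is=h_jgs$ with $s\in S_k$ and $g\in G$, then $g^{-1}h_j^{-1}h_i\in G$ by (1), so $i=j$. By Lemma 4, every minor of $M$ is a non-zero polynomial.

By (2), the coefficients of each $M_{ik}$ sum to zero. So each minor is a non-zero polynomial in the differences $X_t-X_{t_0}$, for a fixed $t_0\in S$.

The units $\eta_t/\eta_{t_0}$ with $t\ne t_0$ are multiplicatively independent by Lemma 1. The kernel of $\log$ on $p$-adic units consists of roots of unity, so their logarithms are linearly independent over $\mathbb Q$. By (S) they are algebraically independent. Hence no minor vanishes under the substitution $X_t=\log\eta_t$, which turns $M$ into $R(y)$. ∎

**Proof of Theorem C(2).** Suppose that (4) fails for $y=(n_1,\dots,n_d)$ and some pair $i,k$. By Lemma 5, $\rho$ is induced from a quadratic extension $K'/F$ in which a real place splits, and $G_{K'}$ is the stabilizer of $\ell_i$. This stabilizer contains $D_i$, so a prime above $p$ also splits in $K'$, contrary to the hypothesis. Thus (4) holds and Proposition 6 applies. ∎

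If $x$ is exotic or CM, then $\rho$ is not induced from any quadratic extension with a real place. So Lemma 5 also gives:
$$\text{at an exotic or CM point, (4) holds for all non-zero nilpotent }y_1,\dots,y_d.\tag{5}$$

## 5. Proofs of Theorems A and B

Theorem C already shows that (S) implies étaleness, and hence smoothness, at all exotic and CM points. It remains to recover the criteria of [BDF] in their original form.

Write $E_{12},E_{21}$ for the off-diagonal matrix units, and $[w]_{12}$ for the upper right entry of a matrix $w$. If $u_k=\prod_{s\in S_k}\eta_s^{a_s}$, then Lemma 2 gives
$$[\varphi_{i,y_i}(u_k)]_{12}=\lambda_k\,R(y)_{ik},\qquad \lambda_k=\sum_{s\in S_k}a_s[e_s]_{12}.\tag{6}$$

### Proof of Theorem A

In our notation, the definition in [BDF, §3.1] is
$$\mathrm R_p(f)_{ik}=[\varphi_{i,n_i}(u_k)]_{12}.$$
Here $u_k=\prod_{s\in S_k}\eta_s^{a_s}$, with $\sum_{s\in S_k} a_s=0$, is chosen so that $\mathrm R_p(f)_{kk}\neq0$. (In [BDF], $n_i$ is written $M_iE_{12}M_i^{-1}$. The units $\eta_s$ with $s\in S_k$ are written $h_k^{-1}g\eta$ with $g\in G$; these are the same units because $G$ is normal in $\Gamma$.)

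By (6), the condition on the diagonal forces every $\lambda_k$ to be non-zero, and
$$\det\mathrm R_p(f)=\lambda_1\cdots\lambda_d\det R .$$
Both parts of Theorem A now follow from Theorem C. ∎

*Remark.* Such units $u_k$ exist unconditionally. The numbers $[e_s]_{12}=\operatorname{tr}(E_{21}e_s)$, for $s\in S_k$, sum to zero by (2) and are not all zero by (5). So some $u_k=\eta_s/\eta_{s'}$ has $\lambda_k\ne0$. Moreover, $R_{kk}$ is a non-trivial $\overline{\mathbb Q}$-linear combination of $\mathbb Q$-linearly independent logarithms of algebraic units. The Baker–Brumer theorem [Br] says that such a combination is non-zero.

### Proof of Theorem B

Fix $\sigma\in G_F\setminus G_K$. Choose a basis in which $\rho|_{G_K}=\operatorname{diag}(\chi,\chi^\sigma)$ and $\rho(\sigma)$ is a multiple of $E_{12}+E_{21}$. Put $C=\operatorname{Gal}(H/K)$ and $\chi^-=\chi/\chi^\sigma$, so that $t\cdot E_{12}=\chi^-(t)E_{12}$ for $t\in C$. Since $K$ is totally complex, every $e_s$ is antidiagonal.

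Call $i$ *split* if $D_i\subset G_K$. In that case $\ell_i$ is a coordinate axis. Put $\mathfrak b_i'=\mathfrak b_i$ if $i$ is split, and $\mathfrak b_i'=W$ otherwise. We claim:
$$\text{if }\ \Phi\Big(\bigoplus_i\mathfrak b'_i\Big)=\Omega^d,\ \text{ then $\mathcal E$ is smooth at $x$.}\tag{7}$$

Let $J=\operatorname{diag}(1,-1)$. If $i$ is not split, then some element of $D_i$ interchanges the two axes, so $\ell_i$ is not an axis. Hence $J\notin\mathfrak b_i$ and $W=\mathfrak b_i\oplus\Omega J$. Since $\operatorname{tr}(Je_s)=0$ for all $s$, the map $\Phi$ has the same image on $\bigoplus\mathfrak b_i$ as on $\bigoplus\mathfrak b_i'$.

If this image is $\Omega^d$, then the kernel of $\Phi$ on $\bigoplus\mathfrak b_i$ has dimension $2d-d=d$. Now $\operatorname{ad}\rho=\Omega\oplus W$, and Leopoldt's conjecture for $F$ says that $\dim H^1(F,\Omega)=1$. Proposition 3 therefore gives $\dim t^{\rm no}\le d+1$, and (II) proves (7).

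**Part 1.** No $i$ is split, so by (7) it suffices to show that $\Phi:W^d\to\Omega^d$ is surjective. Let $z\in\Omega^d$. By Lemma 1 and (2), the rule
$$\eta_s\mapsto z_ke_s\qquad(s\in S_k)$$
defines an equivariant linear map $\mathcal O_H^\times\otimes\mathbb Q\to W$.

Leopoldt's conjecture for $H$ says that every homomorphism $\mathcal O_H^\times\to\Omega$ extends continuously to $U$. Extend our map and average over $G$. The result is some $\varphi_w$, and $\Phi(w)=z$ by Lemma 2.

**Parts 2 and 3.** Put $\delta(i)=1$ if $i$ is split and $\ell_i$ is the second axis, and $\delta(i)=0$ otherwise. With $u_k=h_k^{-1}\eta=\eta_{s_k}$, the definition in [BDF, §3.3] is
$$\mathrm R_p(\chi^-)_{ki}=\sum_{t\in C}\chi^-(t)\log\big(h_i\sigma^{-\delta(i)}t^{-1}u_k\big).$$
One may instead use any $d$ units whose $\chi^-$-components form a basis of the $\chi^-$-eigenspace of $\mathcal O_H^\times\otimes\overline{\mathbb Q}$. The components of our $u_k$ span this eigenspace, since $C$ is transitive on each $S_k$. So such a change only multiplies $\mathrm R_p(\chi^-)$ by an invertible matrix.

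Put $y_i=\sigma^{-\delta(i)}\cdot E_{12}$. This is $E_{12}$ or $E_{21}$, and it lies in $\mathfrak b_i'$. Substitute $g=\sigma^{-\delta(i)}t^{-1}$, with $t\in G$, in the definition of $\varphi_{i,y_i}$. Then $g^{-1}\cdot y_i=t\cdot E_{12}$. The upper right entry of this matrix is $\chi^-(t)$ if $t\in C$, and is zero otherwise. By (6),
$$\mathrm R_p(\chi^-)_{ki}=[\varphi_{i,y_i}(u_k)]_{12}=[e_{s_k}]_{12}\,R(y)_{ik}.$$
Each $e_{s_k}$ is invertible and antidiagonal, so $[e_{s_k}]_{12}\neq0$. Hence $\mathrm R_p(\chi^-)$ is invertible if and only if $R(y)$ is.

Every row of $R(y)$ lies in $\Phi(\bigoplus\mathfrak b_i')$, so part 2 follows from (7). Part 3 follows from (5) and Proposition 6. ∎

*Remark on the definition of $\chi^-$.* In [BDF, §3.3], $\chi^-$ is printed as $\chi^\sigma/\chi$. The proof of part 2 given there computes with the character on the upper right matrix entry, which is $\chi/\chi^\sigma$, and we have followed that computation. Inverting $\chi^-$ interchanges $E_{12}$ and $E_{21}$ in the argument above. Part 1 does not involve $\chi^-$, and our proof of part 3 works for either convention. In part 2, the printed convention would select the $\psi''$-line instead of $\ell_i$ at the split primes.
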